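\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\def\QQ{{\mathbb Q}}
\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\nN{{\mathcal N}}
\def\wW{{\mathcal W}}
\def\asc{{\rm asc}}
\def\inv{{\rm inv}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Chromatic quasisymmetric functions,\\ power sums and telescoping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shareshian and Wachs conjectured, and Athanasiadis proved, a combinatorial
formula for the power sum coefficients of the chromatic quasisymmetric function
attached to a natural unit interval order. A short proof, working directly with
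colorings, is given. The derivative with respect to one variable is written as a
telescoping sum and compared with the chain rule. The only theorem on symmetric
polynomials needed is that the power sums generate them freely.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a simple graph on the vertex set $[n] = \{1, 2,\dots,n\}$. A coloring
$\kappa$ of its vertices by positive integers is \emph{proper} if adjacent
vertices receive different colors. An \emph{ascent} of $\kappa$ is an edge
$\{a, b\}$ with $a < b$ and $\kappa(a) < \kappa(b)$. Shareshian and Wachs
\cite{SW12, SW16} refined Stanley's chromatic symmetric function \cite{Sta95} by
recording the number $\asc(\kappa)$ of ascents. Their chromatic quasisymmetric
function is
\begin{equation} \label{eq:def}
  X_G(x, t) \ = \ \sum_\kappa t^{\asc(\kappa)} \, x_\kappa,
\end{equation}
where $\kappa$ runs over the proper colorings and
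$x_\kappa = \prod_a x_{\kappa(a)}$.

For incomparability graphs of natural unit interval orders, they showed that
$X_G$ is symmetric in $x$ and conjectured its expansion in power sums
\cite[Conjecture~7.6]{SW16}. Athanasiadis \cite{Ath15} deduced the conjecture
from this symmetry and three further results: the expansion of $X_G$ in
fundamental quasisymmetric functions, Roichman's character formula, and the
previously known coefficient of $p_n$. Ellzey \cite{Ell17} extended his method to
directed graphs. Alexandersson and Sulzgruber \cite{AS21} obtained more general
results by expanding $P$-partition generating functions in quasisymmetric power
sums; see also \cite{LW19}. Hwang \cite{Hwa24} reproved the formula with
noncommutative symmetric functions, using heaps, a quotient of a free algebra
and a noncommutative Cauchy identity.

The proof in this note uses none of this machinery. It rests on one bijection,
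which moves a vertex of the largest color to the end of a word. The two
conditions on permutations in the formula of Shareshian and Wachs are just what
this bijection needs, so there is no passage through acyclic orientations or
through another basis, and the coefficient of $p_n$ needs no separate treatment.
Symmetry is still used, and the short argument of Shareshian and Wachs for it is
included. The bijection is modeled on proofs of Newton's identities
\cite{Mea92, Zei84} and of the inversion lemma for heaps \cite{Vie86}. The
closest earlier work on $X_G$ is that of Hwang \cite{Hwa24, Hwa23}.

Section~\ref{sec:pre} contains the definitions and two elementary lemmas. The
formula (Theorem~\ref{thm:main}) is stated and proven in Section~\ref{sec:main}.
Section~\ref{sec:newton} describes how the proof relates to its precursors.

\section{Preliminaries}
\label{sec:pre}

This section explains how power sum coefficients are read off from a derivative
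and introduces the polynomials to be differentiated. A homogeneous quasisymmetric
function of degree $n$ is determined by its terms in $x_1,\dots,x_n$. We
therefore set all other variables equal to zero, so that the colors in
(\ref{eq:def}) lie in $[n]$.

\subsection{Symmetric polynomials}
\label{subsec:sym}

Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_n$ over
$\QQ[t]$. The power sums $p_k = x_1^k + \cdots + x_n^k$, for $k \in [n]$, are
algebraically independent and generate $\Lambda$ over $\QQ[t]$
\cite[Section~I.2]{Mac95}. The standard involution $\omega$ is the
$\QQ[t]$-algebra map sending each generator $p_k$ to $(-1)^{k-1} p_k$. For a
partition $\lambda = (\lambda_1,\dots,\lambda_\ell)$ of $n$ with $m_i$ parts
equal to $i$, write $p_\lambda = p_{\lambda_1} \cdots p_{\lambda_\ell}$ and
$z_\lambda = \prod_i i^{m_i} m_i!$.

Define operators on $\Lambda$ by
$$ D_k \ = \ (-1)^{k-1} \, k \, \frac{\partial}{\partial p_k}
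   \qquad (k \in [n]). $$
The product $D_{\lambda_\ell} \cdots D_{\lambda_1}$ sends $p_\lambda$ to
$(-1)^{n-\ell} z_\lambda$ and annihilates $p_\mu$ for every other
$\mu \vdash n$. Hence, for $f \in \Lambda$ homogeneous of degree $n$,
\begin{equation} \label{eq:taylor}
  \omega f \ = \ \sum_{\lambda \vdash n} z_\lambda^{-1} p_\lambda \cdot
  D_{\lambda_\ell} \cdots D_{\lambda_1} f.
\end{equation}

\begin{lemma} \label{lem:chain}
If $f, g_1,\dots,g_n \in \Lambda$ satisfy
$$ x_n \frac{\partial f}{\partial x_n} \ = \
   \sum_{k=1}^n (-1)^{k-1} x_n^k \, g_k, $$
then $g_k = D_k f$ for all $k \in [n]$.
\end{lemma}

\noindent
\emph{Proof.}
By the chain rule, the same equation holds with $D_k f$ in place of $g_k$. Thus
$\sum_{k=1}^n (g_k - D_k f) (-y)^{k-1}$, as a polynomial in $y$, vanishes at
$y = x_n$. Its coefficients are symmetric, so it vanishes at each of
$x_1,\dots,x_n$. Having degree less than $n$, it is zero.
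\qed

\subsection{Words and colorings}
\label{subsec:words}

Let $P$ be a \emph{natural unit interval order} on $[n]$. This means that, for
some real numbers $y_1 < \cdots < y_n$, the relation $a <_P b$ is equivalent to
$y_a + 1 < y_b$. Let $G$ be its \emph{incomparability graph}, in which two
vertices are adjacent when they are incomparable in $P$. Each color class of a
proper coloring is then a chain of $P$.

A \emph{word} is a sequence of distinct vertices. For a word $u$, let $\cC(u)$
be the set of proper colorings, with colors in $[n]$, of the graph obtained from
$G$ by deleting the letters of $u$. Extend $\kappa \in \cC(u)$ to $G$ by giving
the letters of $u$ colors which exceed $n$ and strictly decrease from left to
right. The number of ascents of this extension does not depend on the colors
chosen. We denote it by $\asc(u, \kappa)$ and set
$$ X_u \ = \ \sum_{\kappa \in \cC(u)} t^{\asc(u, \kappa)} \, x_\kappa, $$
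where $x_\kappa$ has one factor for each vertex outside $u$. For the empty word
and for a permutation $\sigma = (\sigma_1,\dots,\sigma_n)$ of $[n]$, this gives
\begin{equation} \label{eq:ends}
  X_\varnothing \ = \ X_G(x, t), \qquad X_\sigma \ = \ t^{\inv_G(\sigma)},
\end{equation}
where $\inv_G(\sigma)$ counts the edges $\{\sigma_i, \sigma_j\}$ with $i < j$ and
$\sigma_i > \sigma_j$.

The involution in the next proof is that of \cite[Theorem~4.5]{SW16}.

\begin{lemma} \label{lem:sym}
We have $X_u \in \Lambda$ for every word $u$.
\end{lemma}

\noindent
\emph{Proof.}
Fix $i \in [n-1]$ and, given $\kappa \in \cC(u)$, list the vertices colored $i$ or
$i+1$ in increasing order. If $a < b < c$ and $\{a, c\}$ is an edge, then
$y_c - y_a \le 1$, so $a, b, c$ form a triangle and need three colors. Hence only
consecutive vertices of the list can be adjacent, and the components of the
subgraph it induces are increasing paths with alternating colors.

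Exchange the two colors on each path with an odd number of vertices. Exactly half
the edges of such a path are ascents, both before and after the exchange, and no
other edge becomes or ceases to be an ascent. The remaining paths use the two
colors equally often. We thus have an involution on $\cC(u)$ which preserves
$\asc(u, \kappa)$ and interchanges the exponents of $x_i$ and $x_{i+1}$ in
$x_\kappa$.
\qed

\section{Power sum expansion}
\label{sec:main}

Call a nonempty word $w = (w_1,\dots,w_k)$ \emph{admissible} if there is no index
$j \ge 2$ for which $w_j <_P w_{j-1}$, or for which $w_j >_P w_i$ for all
$i < j$. In the terminology of \cite{Ath15, SW16}, such a word has no $P$-descent
and no nontrivial left-to-right $P$-maximum. Given
$\lambda = (\lambda_1,\dots,\lambda_\ell) \vdash n$, let $\nN_\lambda(P)$ consist
of the permutations of $[n]$ which are concatenations of admissible words of
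lengths $\lambda_1,\dots,\lambda_\ell$, in this order.

\begin{theorem} {\rm (\cite{Ath15})} \label{thm:main}
If $G$ is the incomparability graph of a natural unit interval order $P$ on
$[n]$, then
\begin{equation} \label{eq:main}
  \omega X_G(x, t) \ = \ \sum_{\lambda \vdash n} z_\lambda^{-1} p_\lambda(x)
  \sum_{\sigma \in \nN_\lambda(P)} t^{\inv_G(\sigma)}.
\end{equation}
\end{theorem}

The combinatorial content of the theorem lies in the next identity. We write
$\wW_k(u)$ for the set of admissible words of length $k$ which share no letter
with $u$, and $uw$ for the concatenation of $u$ and $w$.

\begin{proposition} \label{prop:tele}
For every word $u$,
\begin{equation} \label{eq:tele}
  x_n \frac{\partial X_u}{\partial x_n} \ = \
  \sum_{k=1}^n (-1)^{k-1} x_n^k \sum_{w \in \wW_k(u)} X_{uw}.
\end{equation}
\end{proposition}

\noindent
\emph{Proof.}
Call the color $n$ \emph{red}. Say that a vertex $d$ outside an admissible word
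$w$ \emph{extends} $w$ if $wd$ is admissible. This fails exactly when, in the
order $P$,
\begin{equation} \label{eq:fail}
  \text{$d$ is below the last letter of $w$, \ or \ $d$ is above all letters
  of $w$.}
\end{equation}

For $k \ge 1$, let $\aA_k$ be the set of pairs $(w, \kappa)$ with
$w \in \wW_k(u)$ and $\kappa \in \cC(uw)$, and give such a pair the weight
$t^{\asc(uw, \kappa)} x_n^k \, x_\kappa$. Let $\bB_k \subseteq \aA_k$ consist of
the pairs in which no red vertex extends $w$. Denote the total weights of $\aA_k$
and $\bB_k$ by $A_k$ and $B_k$. The right-hand side of (\ref{eq:tele}) is
$A_1 - A_2 + \cdots + (-1)^{n-1} A_n$, and $B_{n+1} = 0$. It therefore suffices
to show that
\begin{equation} \label{eq:two}
  B_1 \ = \ x_n \frac{\partial X_u}{\partial x_n}
  \qquad \text{and} \qquad A_k \ = \ B_k + B_{k+1}.
\end{equation}
Both equations come from the same move: \emph{uncolor a red vertex $c$ and append
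it to the word}. This move preserves weights. Indeed, the factor $x_n$ lost from
$x_\kappa$ is restored by the longer word. In the extended coloring, $c$ has a
smaller color than the earlier letters and a larger color than all its other
neighbors, both before and after the move, so the ascents are unchanged.

By (\ref{eq:fail}), a pair $((c), \kappa) \in \aA_1$ lies in $\bB_1$ exactly when
all red vertices are comparable to $c$, that is, when coloring $c$ red keeps the
coloring proper. So the move identifies the colorings in $\cC(u)$ having one
marked red vertex with the elements of $\bB_1$. This is the first equation
in~(\ref{eq:two}).

For the second, let $(w, \kappa) \in \aA_k \smallsetminus \bB_k$. The red
vertices which extend $w$ form a nonempty chain in $P$. Apply the move to its
largest element $c$, and let $d$ be any other red vertex. If $d <_P c$, then $d$
does not extend $wc$. If $d >_P c$, then $d$ does not extend $w$, and $d$ is not
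below the last letter of $w$, because $c$ is not. By (\ref{eq:fail}), $d$ is
above all letters of $w$, hence above all letters of $wc$, and again it does not
extend $wc$. The new pair thus lies in $\bB_{k+1}$.

Conversely, let $(wc, \kappa) \in \bB_{k+1}$. By (\ref{eq:fail}), each red vertex
is below $c$ or above all letters of $wc$. Coloring $c$ red therefore keeps the
coloring proper and makes $c$ the largest red vertex which extends the admissible
word $w$. Hence the move is a bijection from $\aA_k \smallsetminus \bB_k$ to
$\bB_{k+1}$, as required.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:sym}, the polynomial $X_u$ and the inner sums in
(\ref{eq:tele}) are symmetric. Lemma~\ref{lem:chain} then gives
\begin{equation} \label{eq:rec}
  D_k X_u \ = \ \sum_{w \in \wW_k(u)} X_{uw}.
\end{equation}
Start from the empty word and apply (\ref{eq:rec}) with
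$k = \lambda_1,\dots,\lambda_\ell$ in turn. In view of (\ref{eq:ends}), the
result is
$$ D_{\lambda_\ell} \cdots D_{\lambda_1} X_G(x, t) \ = \
   \sum_{\sigma \in \nN_\lambda(P)} X_\sigma \ = \
   \sum_{\sigma \in \nN_\lambda(P)} t^{\inv_G(\sigma)}. $$
Substituting in (\ref{eq:taylor}) yields (\ref{eq:main}).
\qed

\begin{example} \rm
Let $n = 7$ and let $a <_P b$ mean $b - a \ge 2$, so that $G$ is a path. Suppose
that $w = (4, 3)$ and that the red vertices are $2, 5, 7$. Then $2$ and $5$
extend $w$, while $7$ does not. The move produces the word $(4, 3, 5)$. Neither
remaining red vertex extends it, since $2$ is below its last letter and $7$ is
above all its letters.
\end{example}

\section{Newton's identities and heaps}
\label{sec:newton}

This section, on which the proof does not depend, traces the ideas of
Section~\ref{sec:main} to their sources.

When $P$ is an antichain, every nonempty word is admissible and each $X_u$ is a
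multiple of an elementary symmetric polynomial. After a common factor is
cancelled, the case $u = \varnothing$ of (\ref{eq:tele}) reads
$$ x_n \frac{\partial e_n}{\partial x_n} \ = \
   \sum_{k=1}^n (-1)^{k-1} x_n^k \, e_{n-k}. $$
Summing the corresponding equations for all variables gives Newton's identity
$n e_n = \sum_k (-1)^{k-1} p_k e_{n-k}$. In this case the cancellation in
(\ref{eq:two}) is essentially the one used by Zeilberger \cite{Zei84} and Mead
\cite{Mea92}.

For general $P$, admissible words encode acyclic orientations with a unique sink
\cite[Section~4]{Ath15}, which are the pyramids without repeated pieces in
Viennot's theory of heaps \cite{Vie86}. Our move is an analogue, for words, of the
transfer of one piece between a heap and an independent set which proves the
inversion lemma of that theory. Bernardi and Nadeau \cite{BN20} applied that
lemma to the chromatic symmetric function, which is the case $t = 1$, and Hwang
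\cite{Hwa24} used heaps for general $t$.

No novelty is claimed for the recurrence (\ref{eq:rec}) as a statement. For
$t = 1$, Stanley \cite[Section~2]{Sta95} computed $\partial X_G / \partial p_k$
from his power sum expansion. For general $t$, Hwang \cite{Hwa23} derived a
recurrence for the skewing operator $p_k^\perp = k \, \partial / \partial p_k$
from the noncommutative theory of \cite{Hwa24}. The simplification here comes
from reversing this order: the recurrence is proven first, by differentiating
the sum over colorings, and the expansion follows by iteration.

\begin{remark} \rm
The unit interval hypothesis entered only in Lemma~\ref{lem:sym}, and
Proposition~\ref{prop:tele} holds for every poset on $[n]$. At $t = 1$ the
polynomials $X_u$ are always symmetric, because permuting the colors keeps a
coloring proper. The same proof therefore establishes (\ref{eq:main}) at $t = 1$
for the incomparability graph of any finite poset.
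\end{remark}

\end{document}
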